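\documentclass[12pt]{report}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}{Proposition}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{definition}{Definition}[chapter]
\newtheorem{remark}{Remark}[chapter]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Cardy--Saleur Distance Relation\\ for Schramm--L\"owner Evolution\\ and M\"obius Invariant Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

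The subject of this text is the relation
\begin{equation}
 \frac{246}{91}\av{R_g^2}-2\av{R_m^2}+\frac12\av{R_e^2}=0,
 \tag{CS}\label{CS}
\end{equation}
predicted for long planar self-avoiding walks by Cardy and Saleur \cite{CS89}, and put in this corrected form by Caracciolo, Pelissetto, and Sokal \cite{CPS90}. Here $R_g$ is the radius of gyration, $R_m$ is the root mean square distance from a monomer to an end, and $R_e$ is the end-to-end distance. We prove \eqref{CS} for the conjectured scaling limit of the walk, namely whole-plane SLE$_{8/3}$ of fixed natural length. All our models are continuous, and we do not address the convergence of the lattice walk.

The language of Lie derivatives and of fields with a pole follows Tochin's thesis \cite{Toc15}. There, a L\"owner evolution is specified by a M\"obius vector field $\sigma$ and a field $\delta$ with one pole. They act on covariant objects by Lie derivatives, and invariance in law of a free field becomes an equation for $\Lc_\delta+\frac12\Lc_\sigma^2$. We differentiate a negative power of the length of a random curve along conformal fields with zeros at its two ends. In the plane, two of these fields match Tochin's dipolar pair, with the pole at infinity.

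There are three main results.
\begin{enumerate}
\item For every $\kappa\in(0,8)$, whole-plane SLE$_\kappa$ of fixed length exists, its diameter has all moments, and it satisfies the Cardy--Saleur relation (Theorem \ref{T:SLE}).
\item The relation has a counterpart in every dimension $n\geq2$, which needs only M\"obius invariance and a second moment (Theorem \ref{T:general}).
\item For $\kappa=8/3$, fields with a pole give exact amplitudes. For instance, the parts of $\av{R_g^2}$ along and across the end-to-end vector differ by $\frac{1331}{14924}\av{R_e^2}$ (Theorem \ref{T:SAW}).
\end{enumerate}

Chapter \ref{C:chains} develops the calculus and does not involve SLE. Chapter \ref{C:SLE} proves the length estimate that allows us to apply it to SLE. Special cases are treated in Chapter \ref{C:cases}.

\chapter{M\"obius invariant chains and their Ward identities}
\label{C:chains}

Cardy and Saleur obtained their relation from sum rules for the trace of the stress tensor in an off-critical field theory, of the kind that underlies Zamolodchikov's $c$-theorem. With the correction of \cite{CPS90}, the coefficient of $\av{R_g^2}$ is $2+y_t/y_h$, where $y_t$ and $y_h$ are the thermal and magnetic exponents. For the self-avoiding walk, these are $4/3$ and $91/48$. The prediction agrees closely with simulations and enumerations \cite{LMS95,Jen04}. Its derivation is not rigorous, and it is specific to two dimensions.

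Lawler, Schramm, and Werner \cite{LSW04} later identified the expected scaling limit of the walk, and Lawler and Rezaei \cite{LR15} showed that the natural length of SLE is its Minkowski content. This makes \eqref{CS} a precise question about SLE. We know of no earlier proof. The closest rigorous computation of such an amplitude known to us is the mean area of the filled Brownian loop \cite{GT06}.

The obstacle is that fixing the length destroys conformal invariance. We therefore first rewrite fixed-length averages as weighted averages with fixed ends. Then we differentiate the weight along conformal flows.

\section{Preliminaries}

Fix a dimension $n\geq2$ and a number $d>0$. A \textbf{chain} is a quadruple $\omega=(K,m,a,b)$, where $K\subset\R^n$ is compact, $m$ is a finite nonzero measure on $K$, and the \textbf{ends} $a\neq b$ are points of $K$. A conformal embedding $f$ of a neighborhood of $K$, with local dilation factor $|f'|$, acts by
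\begin{equation}
 f\omega:=\bigl(f(K),\ f_*(|f'|^d m),\ f(a),\ f(b)\bigr).
 \label{action}
\end{equation}
The \textbf{length} of the chain is $L:=m(K)$. Averages along the chain are denoted by $[\varphi]:=L^{-1}\int\varphi\,dm$. In particular, $\mathbf c:=[z]$ is the center of mass. Set
\begin{equation}
 R_e^2:=|a-b|^2,\qquad R_g^2:=[\,|z-\mathbf c|^2],\qquad
 R_m^2:=\tfrac12[\,|z-a|^2+|z-b|^2].
\end{equation}

Fix a unit vector $e$; in the plane we take $e=1$. A chain is \textbf{normalized} if $a=-e$ and $b=e$. For such a chain, we write $\rho:=\max_K|z|\geq1$ and note that
\begin{equation}
 R_e^2=4,\qquad [\,|z|^2]=R_m^2-\tfrac14R_e^2,\qquad
 |\mathbf c|^2=R_m^2-R_g^2-\tfrac14R_e^2.
 \label{elementary}
\end{equation}

\section{The fixed-length ensemble: definition and basic properties}

\begin{definition}
A probability law $P$ on normalized chains is \textbf{M\"obius invariant} if the following holds for each map $f$ in the identity component of the group of M\"obius maps fixing $e$ and $-e$. Almost surely $f^{-1}(\infty)\notin K$, and $f\omega$ has law $P$.
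\end{definition}

The symbol $\E$ always refers to $P$. Let $P_{a,b}$ be the image of $P$ under an orientation-preserving similarity that takes $(-e,e)$ to $(a,b)$. Given an \textbf{end exponent} $x<n/2$, put
\begin{equation}
 \mathcal W:=\int_{\R^n}|b|^{-2x}P_{0,b}\,db,\qquad \theta:=n-2x>0.
\end{equation}
This is the continuum form of the critical measure on all walks from the origin. On the lattice, conditioning that measure on the number of steps gives the uniform measure. We perform the same conditioning on $\mathcal W$. A similar reweighting was used for lattice walks by Kennedy \cite{Ken12}.

\begin{proposition}
\label{P:ensemble}
Assume $\E(L^{-\theta/d})<\infty$. Then
$\mathcal W=C\int_0^\infty l^{\theta/d-1}\mathbf P_l\,dl$,
where $\mathbf P_l$ is a probability law on chains of length $l$ and is a dilation of $\mathbf P_1$. Denote the mean under $\mathbf P_1$ by $\av{\cdot}$. Let $F$ be nonnegative or $\mathbf P_1$-integrable, invariant under translations and rotations, and homogeneous of degree $k$ under dilations. Then
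\begin{equation}
 \av F=\frac{\E\bigl(L^{-(\theta+k)/d}F\bigr)}{\E\bigl(L^{-\theta/d}\bigr)}.
 \label{mean}
\end{equation}
\end{proposition}

\begin{proof}
In polar coordinates for $b$, a sample of $\mathcal W$ is obtained by translating $\omega$ by $e$, rotating it uniformly, and dilating it by $r$. The pair $(r,\omega)$ has measure $Cr^{\theta-1}dr\,P(d\omega)$, and the resulting length is $l=r^dL(\omega)$. In the variables $(l,\omega)$, the measure is a constant multiple of $l^{\theta/d-1}dl\,L^{-\theta/d}P(d\omega)$. For $l=1$, the dilation multiplies $F$ by $L^{-k/d}$.
\end{proof}

We call $\mathbf P_1$ the \textbf{fixed-length ensemble}. In polymer terms, $1/d$ is the size exponent and $\theta/d$ is the entropic exponent.

\section{Lie derivative and the Ward identity}

A vector field $v$ is \textbf{admissible of order} $k\geq1$ if it is polynomial of degree $k+1$, vanishes at $\pm e$, and the symmetric part of its Jacobian is a scalar function $\lambda_v$ times the identity. In the plane, these are the complex polynomials with zeros at $\pm1$, and $\lambda_v=\Re v'$.

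The local flow $H_t$ of $v$ is conformal, and $\partial_t\log|H_t'|=\lambda_v\circ H_t$. Write $|z|_+:=\max(|z|,1)$, so that $|v|\leq C|z|_+^{k+1}$ and $|\lambda_v|\leq C|z|_+^k$. Let $B_t$ be the open ball about the origin of radius $r_t:=\varepsilon t^{-1/k}$. If $\varepsilon>0$ is fixed small enough, then for all small $t>0$ the maps $H_\tau$, $|\tau|\leq t$, are defined and injective on $B_t$, and
\begin{equation}
 |H_\tau(z)|\leq2|z|_+,\qquad \tfrac12\leq|H_\tau'(z)|\leq2,\qquad z\in B_t.
 \label{flow}
\end{equation}
Taking $\tau=-t$ shows that $H_t(B_t)$ contains the open ball of radius $r_t/2$.

\begin{definition}
The law $P$ is \textbf{covariant along $v$ with rate $\alpha$} if, for all small $t>0$,
\begin{equation}
 (H_t)_*\bigl(P|_{\{K\subset B_t\}}\bigr)=e^{\alpha t}\,P|_{\{K\subset H_t(B_t)\}}.
 \label{covariant}
\end{equation}
\end{definition}

\begin{lemma}
\label{L:Ward}
Let $P$ be covariant with rate $\alpha$ along an admissible field $v$ of order $k$. Let $\varphi$ be a real polynomial of degree $j$, and let $s\in\R$ satisfy $\E(L^{-s/d}\rho^{j+k})<\infty$. Then
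\begin{equation}
 \E\Bigl(L^{-s/d}\bigl([v\cdot\nabla\varphi]+d\,[\lambda_v\varphi]
 -(s+d)[\lambda_v][\varphi]-\alpha[\varphi]\bigr)\Bigr)=0.
 \label{Ward}
\end{equation}
\end{lemma}

\begin{proof}
Put $G:=L^{-s/d}[\varphi]$. By \eqref{action},
\[
 G(H_t\omega)=\Bigl(\int|H_t'|^d\,dm\Bigr)^{-s/d-1}\int(\varphi\circ H_t)\,|H_t'|^d\,dm.
\]
Its derivative at $t=0$ is the Lie derivative
\[
 \Lc_vG=L^{-s/d}\bigl([v\cdot\nabla\varphi]+d\,[\lambda_v\varphi]-(s+d)[\lambda_v][\varphi]\bigr).
\]
If $K\subset B_t$, the derivative at time $\tau\in[0,t]$ is $(\Lc_vG)(H_\tau\omega)$. By \eqref{flow}, it is bounded by $CL^{-s/d}\rho^{j+k}$. Dominated convergence gives
\begin{equation}
 t^{-1}\E\bigl(G(H_t\omega)-G(\omega);\,K\subset B_t\bigr)\longrightarrow\E(\Lc_vG),\qquad t\downarrow0.
 \label{quotient}
\end{equation}
By \eqref{covariant}, the expectation on the left equals
\[
 e^{\alpha t}\,\E\bigl(G;\,K\subset H_t(B_t)\bigr)-\E\bigl(G;\,K\subset B_t\bigr).
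\]
Each of these two expectations differs from $\E G$ by at most
\[
 \E\bigl(|G|;\,\rho\geq r_t/2\bigr)\leq
 Ct\,\E\bigl(L^{-s/d}\rho^{j+k};\,\rho\geq r_t/2\bigr)=o(t).
\]
Hence the limit in \eqref{quotient} also equals $\alpha\E G$.
\end{proof}

\section{The distance relation in arbitrary dimension}

\begin{theorem}
\label{T:general}
Let $P$ be a M\"obius invariant law on chains in $\R^n$. Assume that its fixed-length ensemble exists and has finite mean square diameter. Then
\begin{equation}
 2(d+\theta+2)\av{R_g^2}-(2\theta+n+2)\av{R_m^2}+\frac{\theta+n}{2}\av{R_e^2}=0.
 \label{general}
\end{equation}
\end{theorem}

\begin{proof}
Put $s:=\theta+2$. The diameter of a normalized chain lies between $\rho$ and $2\rho$, so $\E(L^{-s/d}\rho^2)<\infty$ by \eqref{mean}. For a unit vector $w$, consider
\[
 \sigma_w(z):=2(w\cdot z)z-|z|^2w+w-2(w\cdot e)e.
\]
This is a special conformal field plus a translation, and it vanishes at $\pm e$. Its flow consists of M\"obius maps fixing $\pm e$, so $P$ is covariant along it with rate $0$. Also, $\lambda_{\sigma_w}=2w\cdot z$. Lemma \ref{L:Ward} with $\varphi=w\cdot z$ gives $\E(L^{-s/d}I_w)=0$, where
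\begin{equation}
 I_w:=[\,2(w\cdot z)^2-|z|^2]+1-2(w\cdot e)^2
 +2d\,[(w\cdot(z-\mathbf c))^2]-2s(w\cdot\mathbf c)^2.
 \label{Iw}
\end{equation}
Sum over an orthonormal basis and use \eqref{elementary}:
\begin{align*}
 \sum_wI_w&=(2-n)\bigl([\,|z|^2]-1\bigr)+2dR_g^2-2s|\mathbf c|^2\\
 &=2(d+s)R_g^2-(2s+n-2)R_m^2+\frac{s+n-2}{2}R_e^2.
\end{align*}
It remains to apply \eqref{mean} with $k=2$.
\end{proof}

\begin{remark}
We have $\Lc_{\sigma_w}L^{-s/d}=-2sL^{-s/d}[w\cdot z]$. Thus \eqref{general} is the stationarity equation $\E(\mathcal AL^{-s/d})=0$ for the diffusion operator $\mathcal A=\frac12\sum_w\Lc_{\sigma_w}^2$.
\end{remark}

\chapter{Whole-plane SLE of fixed natural length}
\label{C:SLE}

\section*{Introduction}

To apply Theorem \ref{T:general} to SLE, we must show that a curve of large diameter is unlikely to be short. We use many successive trials, each of which adds a definite amount of length with a definite probability. Holden and Yuan \cite{HY22} use such an iteration for two-sided whole-plane SLE. In our setting, the curve travels away from its target, so the trials have to be uniform in the position of the target.

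\section{Preliminaries}

From now on, $n=2$, $\kappa\in(0,8)$, and $d=1+\kappa/8$. Constants may depend on $\kappa$. We use the following known facts.

\begin{enumerate}
\item[(F1)] Whole-plane SLE$_\kappa$ from $\infty$ to $0$ is a curve $\gamma$ in the Riemann sphere, continuous up to both ends. Up to parametrization, its law is invariant under multiplication by nonzero complex numbers. After a stopping time, it continues as radial SLE$_\kappa$ in the complementary component containing $0$. Radial SLE$_\kappa$ is continuous up to its target and has the same Markov property. Both curves almost surely miss any given point, interior or boundary, other than their ends \cite{RS05,Law05,Law13}.

\item[(F2)] Each subarc $\beta$ of chordal, radial, or whole-plane SLE$_\kappa$ carries the Minkowski content measure
\[
 m_\beta=\lim_{\varepsilon\to0}\varepsilon^{d-2}\,1_{\{\dist(z,\beta)<\varepsilon\}}\,d^2z.
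\]
The limit is vague in the open domain, with the ends of the whole curve removed. This measure increases with $\beta$ and transforms by \eqref{action} under conformal maps. Every initial arc of chordal SLE$_\kappa$ has positive content in $\HH$ \cite{LR15,Zha21}. The content of whole-plane SLE$_\kappa$ in $\{1\leq|z|\leq2\}$ has finite mean \cite{MZ19}.

\item[(F3)] Let $Q_\zeta$ be the law of radial SLE$_\kappa$ in $\HH$ from $0$ to $\zeta\in\HH$. Until the curve ends or separates $\zeta$ from $\infty$, it solves the chordal equation $\dot g_t=2/(g_t-u_t)$ after a time change, with
\begin{equation}
 du_t=\sqrt\kappa\,d\mathsf B_t-(\kappa-6)\frac{X_t}{|Z_t|^2}\,dt,\qquad
 Z_t=X_t+iY_t:=g_t(\zeta)-u_t.
 \label{drift}
\end{equation}
Here $\mathsf B$ is a standard Brownian motion \cite{SW05}. This is a case of the passage between two pairs $(\delta,\sigma)$ studied in \cite{Toc15}.

\item[(F4)] The chordal hull at time $t$ lies within distance $r:=4\max(\sqrt t,\max_{[0,t]}|u|)$ of the origin, and $|g_t(z)-z|\leq3r$ outside the hull \cite{Law05}.
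\end{enumerate}

Let $\gamma$ be as in (F1), and let $f(z):=(1+z)/(1-z)$. We define $P$ as the law of $f(\gamma)$ with its Minkowski content. The ends are $\mp1$, and
\begin{equation}
 L=\int\frac{2^d}{|z-1|^{2d}}\,dm_\gamma(z),\qquad
 \rho\leq\frac3\Delta,\qquad \Delta:=\dist(1,\gamma)\in(0,1].
 \label{Lrho}
\end{equation}
By (F2) and scaling, the mean content in $\{2^j\leq|z|\leq2^{j+1}\}$ is $C2^{jd}$. Hence $L<\infty$ almost surely. The M\"obius maps fixing $\pm1$ are conjugate by $f$ to multiplications, so $P$ is M\"obius invariant.

\section{Some technical propositions}

We write $B(z,r)$ for an open disk.

\begin{lemma}
\label{L:tight}
There is $R\geq1$ such that, for every $\zeta\in\HH$, a sample of $Q_\zeta$ stays in $B(0,R|\zeta|)$ with probability at least $1/4$.
\end{lemma}

\begin{proof}
By scaling, assume $|\zeta|=1$.

Suppose first that $|\Re\zeta|\leq\Im\zeta$. The map $\phi(z):=(\bar\zeta/\zeta)(z-\zeta)/(z-\bar\zeta)$ takes the curve to radial SLE $\Gamma$ in $\D$ from $1$ to $0$. The point $y:=\phi(\infty)$ lies on the closed left half of the unit circle, and $|\phi(z)-y|\leq2/(|z|-1)$ for $|z|>1$. The probability that $\dist(y,\Gamma)\leq\varepsilon$ is upper semicontinuous in $y$. By (F1), it decreases to $0$ as $\varepsilon\downarrow0$, and Dini's theorem makes the convergence uniform on the half circle. So for these $\zeta$ the claim holds with probability at least $1/2$ and some radius $R_0$.

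By symmetry, it remains to treat $\Re\zeta>\Im\zeta$. From \eqref{drift},
\[
 dX_t=(\kappa-4)\frac{X_t}{|Z_t|^2}\,dt-\sqrt\kappa\,d\mathsf B_t.
\]
Let $T$ be the first time when $X_t=Y_t$, or the lifetime of the description (F3) if this comes first. Since $\kappa<8$, we can choose $\varepsilon\in(0,1)$ such that
\[
 q:=(1-\varepsilon)\kappa/2-\max(\kappa-4,0)>0.
\]
By It\^o's formula,
$X_t^\varepsilon+\varepsilon q\int_0^tX_\tau^{\varepsilon-2}d\tau$
is a nonnegative local supermartingale on $[0,T)$, with initial value at most $1$. With probability at least $1/2$, it stays below $2$. On this event, $X$ and $\int_0^TX_t^{\varepsilon-2}dt$ are bounded by constants, and hence so are $T$ and $\int_0^TX_t^{-1}dt$. It follows that
\[
 u_t=\Re\zeta+\int_0^t\frac{2X_\tau}{|Z_\tau|^2}\,d\tau-X_t
\]
is bounded as well. By (F4), the curve up to time $T$ lies in a fixed disk $B(0,C)$.

If $T$ is the lifetime, the curve has either ended or separated $\zeta$ from $\infty$, and the rest of it lies in the same disk. Otherwise, $X_T=Y_T\leq1$. By the Markov property and the first case, with conditional probability at least $1/2$ the image of the rest of the curve under $g_T$ stays in $B(u_T,\sqrt2R_0)$. The last inequality of (F4) completes the proof.
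\end{proof}

\begin{lemma}
\label{L:trial}
There are $p,c_1\in(0,1)$ such that, for all $\zeta\in\HH$ and $h>0$, with $Q_\zeta$-probability at least $p$ one of the following holds:
\begin{enumerate}
\item the curve never leaves $B(0,h)$;
\item its part before the first exit from $B(0,h)$ has content at least $c_1h^d$ in $\{\Im z>c_1h\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $h=1$. Put $r:=1/R$. If $|\zeta|\leq r$, Lemma \ref{L:tight} gives the first alternative with probability at least $1/4$.

Let $|\zeta|>r$, and let $T$ be the first time when $\max(\sqrt t,|u_t|)=r/20$. By (F4), up to time $T$ the hull has radius at most $r/5$, and
\[
 |Z_t|\geq r-3r/5-r/20>r/3.
\]
The drift in \eqref{drift} is therefore bounded uniformly in $\zeta$. By Girsanov's theorem, the density of the chordal SLE law $Q_{\rm ch}$ with respect to $Q_\zeta$, both stopped at $T$, has second moment at most a constant $C$. The Cauchy--Schwarz inequality gives $Q_\zeta(A)\geq Q_{\rm ch}(A)^2/C$ for each event $A$ determined by time $T$.

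Take for $A$ the event that the stopped curve has content at least $c_1$ in $\{\Im z>c_1\}$. By (F2), $Q_{\rm ch}(A)\geq1/2$ if $c_1$ is small.
\end{proof}

\begin{proposition}
\label{P:tail}
There is $c_2>0$ such that, for all $r>0$ and all integers $N\geq2$,
\begin{equation}
 P\bigl(\Delta<r/4,\ L<c_2(N^6r)^{-d}\bigr)\leq(1-p)^N.
\end{equation}
\end{proposition}

\begin{proof}
For $0\leq j\leq N$, put $r_j:=r(1-1/N)^j\in[r/4,r]$. Let $\tau_j$ be the first capacity time at which $\gamma$ hits $\overline{B(1,r_j)}$. Let $A_j$ be the event that $\tau_j<\infty$ and that the image under $f$ of the curve up to $\tau_j$ has length less than $c_2(N^6r)^{-d}$. These events decrease, and the event in the statement is contained in $A_N$. It is enough to show that $P(A_{j+1})\leq(1-p)P(A_j)$.

Condition on the curve up to $\tau_j<\infty$. Let $D\subset\C$ be its complementary component containing $0$. If $B(1,r_j)\not\subset D$, then this disk misses $\overline D$, and $\tau_{j+1}=\infty$.

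Otherwise, $\dist(1,\partial D)=r_j$. Let $\psi\colon\HH\to D$ be the conformal map that takes $i$ to $1$ and $0$ to the tip. The rest of $\gamma$ is the image under $\psi$ of a sample of $Q_\zeta$, where $\zeta=\psi^{-1}(0)$. By the Schwarz lemma,
\[
 \psi^{-1}\bigl(\overline{B(1,r_{j+1})}\bigr)\subset
 \Bigl\{\Bigl|\frac{z-i}{z+i}\Bigr|\leq1-\frac1N\Bigr\}\subset\{\Im z>h\},
 \qquad h:=\frac1{2N}.
\]
Apply Lemma \ref{L:trial} with this $h$. In the first alternative, $\tau_{j+1}=\infty$. In the second, content $c_1h^d$ is collected before $\tau_{j+1}$ in the set $\{|z|\leq h,\ \Im z>c_1h\}$. On this set, Koebe's distortion and growth theorems give $|\psi'|\geq rh/C$ and $|\psi-1|\leq Cr/h^2$. Hence
\[
 |(f\circ\psi)'|=\frac{2|\psi'|}{|\psi-1|^2}\geq\frac{2h^5}{C^3r}.
\]
The collected content thus contributes at least $c_2(N^6r)^{-d}$ to the length, provided $c_2$ is small enough. In both alternatives, $A_{j+1}$ fails.
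\end{proof}

\section{The Cardy--Saleur relation}

\begin{theorem}
\label{T:moments}
If $0\leq k<s$, then $\E(L^{-s/d}\rho^k)<\infty$.
\end{theorem}

\begin{proof}
For $j\geq0$, let $E_j:=\{2^{-j-1}<\Delta\leq2^{-j}\}$. Proposition \ref{P:tail} with $r=2^{3-j}$ gives
\[
 P\bigl(E_j,\ 2^jL^{-1/d}>CN^6\bigr)\leq(1-p)^N,\qquad N\geq2.
\]
Hence $\E(L^{-s/d};E_j)\leq C_s2^{-js}$. By \eqref{Lrho}, $\rho\leq6\cdot2^j$ on $E_j$. The series $\sum_j2^{j(k-s)}$ converges.
\end{proof}

\begin{theorem}
\label{T:SLE}
Let $\kappa\in(0,8)$ and $x<1$. The fixed-length ensemble of whole-plane SLE$_\kappa$ with end exponent $x$ exists, its diameter has finite moments of all positive orders, and
\begin{equation}
 \Bigl(2+\frac{1+\kappa/8}{2-x}\Bigr)\av{R_g^2}-2\av{R_m^2}+\frac12\av{R_e^2}=0.
\end{equation}
For $\kappa=8/3$ and $x=5/48$, this is \eqref{CS}.
\end{theorem}

\begin{proof}
Since $\theta=2-2x>0$, the first two claims follow from Proposition \ref{P:ensemble} and Theorem \ref{T:moments} with $s=\theta+k$. For the last one, put $n=2$ in \eqref{general} and divide by $\theta+2=2(2-x)$.
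\end{proof}

The coefficient is the predicted $2+y_t/y_h$, with $y_t=d$ and $y_h=2-x$.

\chapter{Important special cases}
\label{C:cases}

So far, only M\"obius fields have been used. In the self-avoiding case, fields with a pole at infinity are also available, and they give exact values. We then compare Theorem \ref{T:general} with two models outside the plane.

\section{Planar self-avoiding case}

In accordance with the predictions of \cite{LSW04}, we assume
\[
 \kappa=\tfrac83,\qquad x=\tfrac5{48},\qquad d=\tfrac43,\qquad\theta=\tfrac{43}{24}.
\]

\subsection{Conformal covariance}

Let $Q$ be the law of radial SLE$_{8/3}$ $\Gamma$ in $\D$ from $1$ to $0$. This curve is simple and meets the circle only at $1$. For $U\subset\D$, write $Q|_U$ for the restriction of $Q$ to the event $\Gamma\setminus\{1\}\subset U$. Suppose that $U$ is a simply connected domain that contains $0$ and agrees with $\D$ near $1$. Let $\Phi_U\colon U\to\D$ be the conformal map fixing $0$ and $1$. The radial restriction theorem \cite{LSW03,Law05} states that
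\begin{equation}
 (\Phi_U)_*(Q|_U)=|\Phi_U'(0)|^{5/48}|\Phi_U'(1)|^{5/8}\,Q.
 \label{radial}
\end{equation}
We need its analog for two interior ends, which is anticipated in \cite{LSW04}, and we include a proof. The covering argument in Step 2 is standard for SLE$_{8/3}$ in multiply connected domains; see \cite{Wer08}.

\begin{proposition}
\label{P:restriction}
Let $H\colon D\to\tilde D$ be a conformal map between bounded simply connected domains containing $\pm1$, with $H(\pm1)=\pm1$. Then
\begin{equation}
 H_*\bigl(P|_{\{K\subset D\}}\bigr)=|H'(1)H'(-1)|^{5/48}\,P|_{\{K\subset\tilde D\}}.
\end{equation}
\end{proposition}

\begin{proof}
The content is a covariant function of $K$, so it suffices to compare laws of compact sets. We use the spherical Hausdorff metric and pass to the chart of (F1), where the ends are $\infty$ and $0$. The multipliers of $H$ at its fixed points do not depend on the chart. Denote them by $H'(\infty)$ and $H'(0)$.

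For a simple arc $\eta$ that starts at $\infty$ and avoids $0$, let $\psi_\eta\colon\D\to\C\setminus\eta$ be the conformal map that fixes $0$ and takes $1$ to the tip. Put $\mu_\eta:=\psi_\eta'(0)$, and let $P^\eta$ be the law of $\eta\cup\psi_\eta(\Gamma)$.

\medskip\noindent
\textbf{1.} We claim that $P^\eta\to P$ weakly as $\eta$ shrinks to $\infty$. If $\psi$ is univalent in $\D$, $\psi(0)=0$, and $\psi'(0)=\mu$, then the classical bounds for the class $\Sigma$ give
\[
 |1/\psi(z)-1/(\mu z)|\leq5/|\mu|,\qquad z\in\D.
\]
Also, $\psi(\D)\supset B(0,|\mu|/4)$. Thus a sample of $P^\eta$ is within $O(1/|\mu|)$ of $\mu\Gamma$, where $\mu=\mu_\eta\to\infty$.

Apply the Markov property to $\Gamma$ at capacity time $t=\frac12\log|\mu|$, and use the same bounds. They show that $\mu\Gamma$ is within $O(|\mu|^{-1/2})$ of $|\mu|^{1/2}e^{i\vartheta}\Gamma'$. Here $\vartheta=\arg\mu+\sqrt\kappa\,\mathsf B_t$, and $\Gamma'$ is an independent copy of $\Gamma$. Stopping whole-plane SLE at conformal radius $|\mu|^{1/2}$ gives the same approximation for $P$, with $\vartheta$ uniform by rotation invariance. Modulo $2\pi$, the total variation distance between the two angles tends to zero. This proves the claim.

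\medskip\noindent
\textbf{2.} Let $\eta\subset D$ and $\tilde\eta:=H(\eta)$. The map $h:=\psi_{\tilde\eta}^{-1}\circ H\circ\psi_\eta$ is conformal on $V:=\psi_\eta^{-1}(D\setminus\eta)$, which is $\D$ with a connected compact set removed. It extends across the unit circle by reflection and fixes $0$ and $1$. For $U\subset V$ as in \eqref{radial}, we have $\Phi_U=\Phi_{h(U)}\circ h$. Therefore,
\[
 h_*(Q|_U)=J_\eta\,Q|_{h(U)},\qquad J_\eta:=|h'(0)|^{5/48}|h'(1)|^{5/8}.
\]
Countably many such $U$ cover the event $\Gamma\setminus\{1\}\subset V$. Indeed, take a neighborhood of $\Gamma$ in $\D$ built from small dyadic squares, and fill its holes. For a fine enough mesh, the result lies in $V$, since $\D\setminus V$ can be joined to the circle by a path avoiding $\Gamma$. Consequently,
\begin{equation}
 H_*\bigl(P^\eta|_{\{K\subset D\}}\bigr)=J_\eta\,P^{\tilde\eta}|_{\{K\subset\tilde D\}}.
 \label{approx}
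\end{equation}

\medskip\noindent
\textbf{3.} Let $\eta$ shrink to $\infty$. Then $\D\setminus V$ shrinks to $0$. The reflected maps $h$ are univalent and omit $0$ and $\infty$ on annuli that exhaust $\C\setminus\{0\}$, so they form a normal family. Every limit is univalent on $\C\setminus\{0\}$, preserves the unit circle and its inside, and fixes $1$. It is thus the identity, and $h'(1)\to1$.

Next, $1/|\mu_\eta|$ is the transfinite diameter of the inverted arc $1/\eta$. The map $z\mapsto1/H(1/z)$ multiplies all distances on this arc by $|H'(\infty)|+o(1)$. Hence
\[
 |h'(0)|=|H'(0)\mu_\eta/\mu_{\tilde\eta}|\longrightarrow|H'(0)H'(\infty)|.
\]
Finally, test \eqref{approx} against a continuous function of $K$ that vanishes unless $K$ lies in a fixed compact subset of $\tilde D$. Step 1 lets us pass to the limit on both sides. Such functions determine a measure on $\{K\subset\tilde D\}$.
\end{proof}

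\subsection{Exact amplitudes}

Introduce the coordinate centered between the ends and aligned with them,
\[
 \xi:=\Bigl(z-\frac{a+b}2\Bigr)\frac{|b-a|}{b-a}.
\]
The shift of the center of mass has components $S_\parallel:=[\Re\xi]$ and $S_\perp:=[\Im\xi]$. Put
\[
 R_\parallel^2:=[(\Re\xi)^2]-S_\parallel^2,\qquad
 R_\perp^2:=[(\Im\xi)^2]-S_\perp^2,\qquad
 M_k:=[\Re(\xi^k)].
\]
Thus $R_g^2=R_\parallel^2+R_\perp^2$.

\begin{theorem}
\label{T:SAW}
In the fixed-length ensemble with $\kappa=8/3$ and $x=5/48$, we have
\begin{equation}
 \av{M_k}=\frac{19k+43}{2^k(k+1)(24k+43)}\,\av{R_e^k},\qquad k=2,4,6,\dots,
 \label{Mk}
\end{equation}
and
\begin{equation}
 \av{R_\parallel^2-R_\perp^2}=\frac{1331}{14924}\av{R_e^2},\qquad
 \av{S_\parallel^2-S_\perp^2}=-\frac8{533}\av{R_e^2}.
 \label{anisotropy}
\end{equation}
\end{theorem}

\begin{proof}
For even $k$, the field $\delta_k(z):=z^{k+1}-z$ is admissible of order $k$, and $\delta_k'(\pm1)=k$. Its flow satisfies $H_t'(\pm1)=e^{kt}$. By Proposition \ref{P:restriction}, $P$ is covariant along $\delta_k$ with rate $2kx$. Theorem \ref{T:moments} allows us to use Lemma \ref{L:Ward} with $\varphi=1$ and $s=\theta+k$:
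\[
 \E\Bigl(L^{-s/d}\bigl(s(k+1)M_k-s+2kx\bigr)\Bigr)=0.
\]
For a normalized chain, $1=(R_e/2)^k$. So \eqref{mean} gives
\[
 (k+1)\av{M_k}=\Bigl(1-\frac{2kx}{\theta+k}\Bigr)2^{-k}\av{R_e^k},
\]
which is \eqref{Mk}. In particular, $\av{M_2}=\frac{27}{364}\av{R_e^2}$.

Let $A_R$ and $A_S$ be the two left-hand sides in \eqref{anisotropy}, divided by $\av{R_e^2}$. By definition, $M_2=R_\parallel^2-R_\perp^2+S_\parallel^2-S_\perp^2$. With $s=\theta+2=91/24$, formula \eqref{Iw} gives
\[
 \tfrac12(I_1-I_i)=M_2-\tfrac14R_e^2+d(R_\parallel^2-R_\perp^2)-s(S_\parallel^2-S_\perp^2).
\]
This has mean zero in the fixed-length ensemble, by the proof of Theorem \ref{T:general}. We obtain
\[
 A_R+A_S=\frac{27}{364},\qquad
 \frac43A_R-\frac{91}{24}A_S=\frac14-\frac{27}{364}=\frac{16}{91}.
\]
The solution is \eqref{anisotropy}.
\end{proof}

\begin{remark}
In the chart $\zeta=-1/z$, the fields $-2\delta_2$ and $-\sigma_1$ become $2(\zeta^{-1}-\zeta)$ and $-(1-\zeta^2)$. This is the dipolar pair of \cite{Toc15}.
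\end{remark}

\section{Brownian and three-dimensional cases}

This section contains two checks, which are not used in any proof.

For Brownian motion of unit duration in $\R^n$, we have $d=\theta=2$ and $\av{R_g^2}:\av{R_m^2}:\av{R_e^2}=\frac16:\frac12:1$. Relation \eqref{general} then reads $2-\frac{n+6}2+\frac{n+2}2=0$, which holds for every $n$.

For the self-avoiding walk in $\R^3$, M\"obius invariance is a conjecture, with numerical support in \cite{Ken13}. Simulations \cite{Cli10,Cli17} give $1/d\approx0.58760$, $\theta/d\approx1.15695$, and $\av{R_g^2}/\av{R_e^2}\approx0.15991$. With these inputs, \eqref{general} predicts
\[
 \av{R_m^2}/\av{R_e^2}\approx0.4809.
\]
The simulated amplitudes also give $0.4809$, whereas the planar formula with the same inputs would give $0.4785$. The simulation values are quoted from memory.

\section*{Conclusions and perspectives}

\begin{enumerate}
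\item Suppose that the rescaled uniform planar self-avoiding walk, with its counting measure, converges to $\mathbf P_1$, and that its rescaled squared diameter is uniformly integrable. Then \eqref{CS} and \eqref{anisotropy} hold asymptotically on the lattice. We have not proved these two hypotheses.

\item For SLE$_{8/3}$, we found three linear relations among the four ratios of $\av{R_\parallel^2}$, $\av{R_\perp^2}$, $\av{S_\parallel^2}$, and $\av{S_\perp^2}$ to $\av{R_e^2}$. All four are therefore determined by $\av{R_g^2}/\av{R_e^2}$, which is numerically about $0.1403$. Our method does not give this last number.

\item We have not seen \eqref{general} for $n\geq3$, or the values in Theorem \ref{T:SAW}, in the literature. Relation \eqref{general} involves no boundary, so it offers a simple numerical test of M\"obius invariance for other models, such as paths in spanning trees.
\end{enumerate}

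\end{document}
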